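\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[A short proof of a large deviation theorem]{A short proof of the Granville--Lamzouri large deviation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Granville and Lamzouri on large deviations of weighted sums of approximately independent random variables, in its full range. We write the cumulant generating function as an average of partial sums of the weights, and recover the tail from it by the inequalities of Markov and H\"older. A brief additional argument replaces the relative error term by its square.
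\end{abstract}

\maketitle

\section{Introduction}

Granville and Lamzouri \cite{GL} found a single large deviation estimate which covers sums of $p^{it}$, of character values, of Hecke eigenvalues and of Kloosterman sums. In this paper we give a simpler, self-contained proof of that estimate. We first recall their hypotheses and results, and then compare the two arguments.

Fix real numbers $1\leq q_1\leq q_2\leq\cdots$ whose counting function satisfies
\begin{equation}\label{count}
\A(x):=\#\{n:q_n\leq x\}=\alpha\int_{\beta'}^x(\log(t/\beta))^{A-1}\big(1+O((\log t)^{-B})\big)\,dt
\end{equation}
for $x\geq 2\beta'$. Here $\alpha,\beta>0$, $A\geq0$, $B>\max\{A,1\}$ and $\beta'=(2+\beta)^2$. The primes, the integers and the moduli of the zeros of $\zeta(s)$ correspond to $A=0$, $1$ and $2$. For real random variables $\X(n)$ put
\[
H_{\X}(Q):=\sum_{q_n\leq Q}\frac{\X(n)}{q_n}\qquad\text{and}\qquad\Phi_Q(\X,V):=\pr\big(H_{\X}(Q)>V\big).
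\]

\subsection{The hypotheses on the random variables}
Let $\{\Y(n)\}_{n\geq1}$ be independent random variables. The first hypothesis says that they model the $\X(n)$, and the second that they approach a limit $\Y$.
\medskip

\noindent\textbf{Hypothesis} AIH$(L,Q)$: \emph{Whenever $\ell\leq L$ and $n_1,\dots,n_\ell\leq\A(Q)$, with repetitions allowed,}
\[
\ex\big(\X(n_1)\cdots\X(n_\ell)\big)=\ex\big(\Y(n_1)\cdots\Y(n_\ell)\big)+O(e^{-L}).
\]

\noindent\textbf{Hypothesis} CRVH$(\Y)$: \emph{Uniformly in $n$,
\begin{itemize}
\item $|\Y(n)|\leq1$ and $\ex(\Y(n))=0$;
\item for some constant $c_0>0$ and every $x\geq1$,
\begin{equation}\label{edge}
\pr(\Y(n)>1-1/x)\gg\exp(-c_0e^{\sqrt x});
\end{equation}
\item $\Y(n)=\Y_n+O((\log n)^{-2})$ for $n\geq2$, where the $\Y_n$ are independent copies of $\Y$.
\end{itemize}}
\medskip

The law of $\Y$ enters the main term through the constant
\begin{equation}\label{eta}
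\eta_{\Y}:=\int_0^1\frac{\log\ex(e^{t\Y})}{t^2}\,dt+\int_1^\infty\frac{\log\ex(e^{t\Y})-t}{t^2}\,dt.
\end{equation}

\subsection{The harmonic sum and the results}
Let $H(y):=\sum_{q_n\leq y}1/q_n$. As we check in section 2, there is a constant $C_{\A}$ for which $H(\beta e^w)=h(w)+o(1)$ as $w\to\infty$, where
\[
h(w):=\begin{cases}C_{\A}+\frac{\alpha}{A}w^A&\text{if }A>0,\\ C_{\A}+\alpha\log w&\text{if }A=0.\end{cases}
\]
For large $V$ define $W=W(V)$ by $h(W)=V$. The next two statements are Theorems 1.1 and 1.2 of \cite{GL}, the second being the main result there.

\begin{thm}[Granville--Lamzouri]\label{Indep}
Assume CRVH$(\Y)$. There are constants $c,\Theta>0$ such that if $Q$ is large and
\begin{equation}\label{range1}
c\leq W\leq\log Q-\log\log Q-\Theta,
\end{equation}
then $\Phi_Q(\Y,V)$ equals
\begin{equation}\label{main}
\exp\left(-\alpha\beta e^{-\eta_{\Y}-1}W^{A-1}e^W\left(1+O\left(\sqrt{\frac{\log W}{W}}+\frac1{W^{(B-1)/2}}\right)\right)\right).
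\end{equation}
\end{thm}

\begin{thm}[Granville--Lamzouri]\label{Approx}
Assume CRVH$(\Y)$ and AIH$(L,Q)$, where $Q$ is large and $L\leq\A(Q)$. There are constants $c,\Theta'>0$ such that $\Phi_Q(\X,V)$ is given by \eqref{main} throughout the range
\begin{equation}\label{range2}
c\leq W\leq\log L-A\log\log Q-\mathbf 1_{A=0}\cdot\log\log\log Q-\Theta'.
\end{equation}
\end{thm}

\begin{rem}
The statement in \cite{GL} also assumes that $L\geq(\log Q)^{2A^2}$, and its proof uses the bound $|H_{\X}(Q)|\leq H(Q)$. We need neither. All our constants depend only on the sequence $\{q_n\}$ and on the constants in the hypotheses.
\end{rem}

With a little more work the method gives a smaller error term.

\begin{thm}\label{Sharp}
Theorems \ref{Indep} and \ref{Approx} hold with the $O$-term in \eqref{main} replaced by $O\big(\frac{\log W}{W}+\frac1{W^{B-1}}\big)$.
\end{thm}

\subsection{The method and earlier work}
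For independent summands, Montgomery and Odlyzko \cite{MO} gave upper and lower bounds for such tails with general weights. Granville and Soundararajan \cite{GS1,GS2} deduced estimates of the shape \eqref{main} for $L(1,\chi_d)$ and $|\zeta(1+it)|$ from large moments. Both \cite{GL} and this paper follow that general plan. More is known in special cases: see Dong \cite{Do} for $|\zeta(1+it)|$, and Iksanov and Wachtel \cite{IW} for identically distributed summands with $q_n=n$.

We replace the two main steps of \cite{GL}. There the cumulant generating function is evaluated by a partial summation which requires separate estimates for the derivative of $\log\ex(e^{t\Y})$. We observe instead that $t^{-1}\log\ex(e^{t\Y})$ \emph{is a distribution function}. It gives rise to a random variable $U$, of mean $\eta_{\Y}$, for which
\begin{equation}\label{idea}
\frac1s\sum_{n\geq1}\log\ex\big(e^{s\Y/q_n}\big)=\sum_{n\geq1}\frac{\pr(q_n\leq se^U)}{q_n}=\ex\big(H(se^U)\big).
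\end{equation}
So it is enough to know that $H(y)$ is nearly linear in $\log y$. We have not seen this representation used elsewhere.

Next, the tail is recovered in \cite{GL} by localizing a Laplace integral from both sides. This bounds the tail at two shifted points $V\pm\Delta$. One must then compare three saddle points, and invert an implicitly defined parameter separately for $A>0$ and $A=0$. Here one application of H\"older's inequality gives the lower bound at $V$ itself, with explicit parameters and for all $A$ at once. The inequality we use, Lemma \ref{PZ}, is a variant of that of Paley and Zygmund \cite{PZ}. Zhang and Zhou \cite[Lemma 1]{ZZ} give a related bound involving three exponential moments, and Dong, Zhao and Zhou \cite{DZZ} apply H\"older's inequality to neighbouring moments in a similar problem.

The preliminary bounds in Lemmas \ref{Hlem} and \ref{glem}, and the truncation points in Proposition \ref{Cum}, are essentially those of \cite{GL}. Lemma \ref{Transfer} adapts their Proposition 7.1. All of these are proved below.

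Section 2 contains the estimates for the weights, and section 3 applies a truncated form of \eqref{idea}. Theorems \ref{Indep} and \ref{Approx} are proved in sections 4 and 5. Section 6, on which nothing else depends, proves Theorem \ref{Sharp}.

\section{Estimates for the weights}

From now on $W$ is large, and we write
\[
a:=h'(W)=\alpha W^{A-1},\qquad s_0:=\beta e^{W-\eta_{\Y}-1},\qquad\E:=\frac{\log W}{W}+\frac1{W^{B-1}}.
\]
In this notation \eqref{main} reads $\exp\big(-as_0(1+O(\sqrt{\E}))\big)$.

\begin{lem}\label{Hlem}
If $|x|\leq2W/3$ then
\begin{equation}\label{linear}
H(\beta e^{W+x})=V+a\big(x+O(x^2/W+W^{1-B})\big).
\end{equation}
Moreover, if $\log y\asymp W$ then
\begin{equation}\label{crude}
\frac{H(y)}{W^2}\ll a\E\qquad\text{and}\qquad\sum_{q_n>y}\frac1{q_n^2}\ll\frac ay.
\end{equation}
\end{lem}

\begin{proof}
The error term in \eqref{count} contributes $R(y)\ll y(\log y)^{A-1-B}$ to $\A(y)$. Since $B>A$, partial summation gives, for a suitable constant $C_{\A}$,
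\[
H(y)-h(\log(y/\beta))=\frac{R(y)}y-\int_y^\infty\frac{R(t)}{t^2}\,dt\ll(\log y)^{A-B}.
\]
Now \eqref{linear} is Taylor's formula for $h$ at $W$, because $h''(w)\ll a/W$ when $w\asymp W$. If $\log y\asymp W$ we also get $H(y)\ll W^A\log W\ll W^2a\E$. Finally, the sum in \eqref{crude} is at most $2\int_y^\infty\A(t)t^{-3}\,dt$, and $\A(t)\ll t(\log t)^{A-1}$.
\end{proof}

\section{The cumulant generating function as an average of $H$}

For $t>0$ let
\[
g_n(t):=\frac1t\log\ex\big(e^{t\Y(n)}\big)\qquad\text{and}\qquad g(t):=\frac1t\log\ex\big(e^{t\Y}\big).
\]
By independence, for $s>0$ we have
\begin{equation}\label{K}
K_Q(s):=\log\ex\big(e^{sH_{\Y}(Q)}\big)=s\sum_{q_n\leq Q}\frac{g_n(s/q_n)}{q_n}.
\end{equation}

\begin{lem}\label{glem}
Each $g_n$ is continuous and non-decreasing, with values in $[0,1]$, and uniformly in $n$ we have
\begin{equation}\label{gbounds}
g_n(t)\leq t\quad(t>0),\qquad 1-g_n(t)\ll(\log t)^{-2}\quad(t>1).
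\end{equation}
The same is true of $g$. Furthermore
\begin{equation}\label{gclose}
g_n(t)=g(t)+O((\log n)^{-2})\qquad(n\geq2,\ t>0).
\end{equation}
\end{lem}

\begin{proof}
Since $g_n(t)$ is the logarithm of the $L^t$ norm of $e^{\Y(n)}$, it is continuous, non-decreasing and at most $1$. It is non-negative by Jensen's inequality. For $t\leq1$ we have $\ex(e^{t\Y(n)})\leq\ex(1+t\Y(n)+t^2)=1+t^2$, which gives the first bound in \eqref{gbounds}. For the second we may suppose that $t\geq e^2$. Then \eqref{edge} with $x=(\frac12\log t)^2$ gives
\[
\ex\big(e^{t\Y(n)}\big)\gg\exp\big(t-4t/(\log t)^2-c_0\sqrt t\big),
\]
as required. The third part of CRVH$(\Y)$ gives \eqref{gclose} at once. So $g_n\to g$ uniformly, and $g$ inherits the other properties.
\end{proof}

Thus $g$ increases continuously from $0$ to $1$, and so there is a real random variable $U$ with
\[
\pr(U\geq u)=g(e^{-u})\qquad(u\in\mathbb R).
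\]
By \eqref{gbounds}, for $u>0$ we have
\begin{equation}\label{Utails}
\pr(U\geq u)\leq e^{-u}\qquad\text{and}\qquad\pr(U<-u)\ll u^{-2}.
\end{equation}
Hence $U$ is integrable, the integrals in \eqref{eta} converge, and
\begin{align*}
\ex(U)&=\int_0^\infty\big(\pr(U\geq u)-\pr(U<-u)\big)\,du\\
&=\int_0^1g(t)\,\frac{dt}t+\int_1^\infty(g(t)-1)\,\frac{dt}t=\eta_{\Y}.
\end{align*}

\begin{pro}\label{Cum}
Suppose that \eqref{range1} holds. If $s=s_0e^\tau$ with $|\tau|\leq2$, then
\[
\frac{K_Q(s)}s=V+a\big(\tau-1+O(\E)\big).
\]
\end{pro}

\begin{proof}
Let $U_*$ be the point of $[-W/2,\log W]$ nearest to $U$. Integrating \eqref{Utails} gives
\begin{equation}\label{Umoments}
\ex(U_*)=\eta_{\Y}+O(1/W)\qquad\text{and}\qquad\ex(U_*^2)\ll\log W.
\end{equation}
For every $q_n\leq sW$ we have
\[
g_n(s/q_n)=\pr(q_n\leq se^{U_*})+O(W^{-2}).
\]
Indeed, if $q_n\leq se^{-W/2}$ then the probability is $1$ and we use \eqref{gbounds}. Otherwise the probability is $g(s/q_n)$, and we use \eqref{gclose}, noting that $n>\A(se^{-W/2})\geq e^{W/3}$.

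We insert this in \eqref{K}, where $Q\geq sW$ by \eqref{range1} if $\Theta$ is large. For the terms with $q_n>sW$ we use $0\leq g_n(s/q_n)\leq s/q_n$. Therefore
\[
\frac{K_Q(s)}s=\ex\big(H(se^{U_*})\big)+O\bigg(\frac{H(sW)}{W^2}+\sum_{q_n>sW}\frac s{q_n^2}\bigg),
\]
and the error is $O(a\E)$ by \eqref{crude}. Now $se^{U_*}=\beta e^{W+x}$ with $x=U_*-\eta_{\Y}+\tau-1$, so that $|x|\leq2W/3$. By \eqref{Umoments} we have $\ex(x)=\tau-1+O(1/W)$ and $\ex(x^2)\ll\log W$. Taking expectations in \eqref{linear} completes the proof.
\end{proof}

\section{From exponential moments to the tail: Proof of Theorem \ref{Indep}}

\begin{lem}\label{PZ}
Let $S$ be a bounded real random variable, and put $F(s):=\log\ex(e^{s(S-V)})$. If $0<r<s<t$ and $F(s)\geq F(r)+1$, then
\[
\log\pr(S>V)\geq\frac{tF(s)-sF(t)-t}{t-s}.
\]
\end{lem}

\begin{proof}
For every real $x$ we have $e^{sx}-e^{rx}\leq e^{sx}\mathbf 1_{x>0}$. Hence, by H\"older's inequality,
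\[
e^{F(s)-1}\leq e^{F(s)}-e^{F(r)}\leq\ex\big(e^{s(S-V)}\mathbf 1_{S>V}\big)\leq e^{sF(t)/t}\,\pr(S>V)^{1-s/t}.
\]
Now take logarithms.
\end{proof}

Theorem \ref{Indep} is the case $S=H_{\Y}(Q)$ of the following result.

\begin{thm}\label{Key}
Suppose that \eqref{range1} holds, and that $S$ is a bounded real random variable with
\begin{equation}\label{match}
\log\ex(e^{sS})=K_Q(s)+O(1)\qquad\text{for }e^{-2}s_0\leq s\leq e^2s_0.
\end{equation}
Then $\log\pr(S>V)=-as_0\big(1+O(\sqrt{\E})\big)$.
\end{thm}

\begin{proof}
Since $as_0\E\geq1$, Proposition \ref{Cum} gives
\begin{equation}\label{F}
F(s)=as\big(\tau-1+O(\E)\big)\qquad(s=s_0e^\tau,\ |\tau|\leq2).
\end{equation}
The upper bound is Markov's inequality:
\begin{equation}\label{upper}
\log\pr(S>V)\leq F(s_0)=-as_0(1+O(\E)).
\end{equation}
For the lower bound take $r=s_0$, $s=s_0e^\delta$ and $t=s_0e^{2\delta}$, where $\delta=D\sqrt{\E}$. Here $D$ is a large constant, and $c$ is then taken so large that $\delta\leq1$. As $1+(\delta-1)e^\delta=\int_0^\delta ue^u\,du\geq\delta^2/2$, we see from \eqref{F} that
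\[
F(s)-F(r)\geq as_0\big(\delta^2/2-O(\E)\big)\geq1.
\]
Also $tF(s)-sF(t)=-ast(\delta+O(\E))$ by \eqref{F}. So Lemma \ref{PZ} gives
\[
\log\pr(S>V)\geq-\frac{as(\delta+O(\E))}{1-e^{-\delta}}=-as_0\big(1+O(\sqrt{\E})\big).\qedhere
\]
\end{proof}

\section{Approximate independence: Proof of Theorem \ref{Approx}}

In this section we abbreviate $H(Q)$, $H_{\X}(Q)$ and $H_{\Y}(Q)$ to $H$, $H_{\X}$ and $H_{\Y}$. Let $S$ be the point of $[-eH,eH]$ nearest to $H_{\X}$. (If all $|\X(n)|\leq1$, then $S=H_{\X}$.)

\begin{lem}\label{Transfer}
Assume AIH$(L,Q)$ with $L\geq2$. For every $s\geq0$ we have
\[
\ex(e^{sS})=\ex(e^{sH_{\Y}})+O\big(\exp(e^2sH-L)\big).
\]
\end{lem}

\begin{proof}
On expanding the exponentials, it suffices to show that
\[
\ex(S^j)-\ex(H_{\Y}^j)\ll e^{-L}(e^2H)^j\qquad\text{for all }j\geq0.
\]
Let $m$ be the largest even integer not exceeding $L$. For $j>m$ the bound is trivial, since $|S|,|H_{\Y}|\leq eH$. For $j\leq m$, multiplying out and using AIH$(L,Q)$ gives $\ex(H_{\X}^j)=\ex(H_{\Y}^j)+O(e^{-L}H^j)$. In particular $\ex(H_{\X}^m)\ll H^m$, and so
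\[
\ex|H_{\X}^j-S^j|\leq\ex\big(|H_{\X}|^j\mathbf 1_{|H_{\X}|>eH}\big)\leq(eH)^{j-m}\,\ex(H_{\X}^m)\ll e^{-L}(eH)^j.\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem \ref{Approx}]
We have $L\leq\A(Q)\ll Q(\log Q)^{A-1}$. Also $H\ll(\log Q)^A$ if $A>0$, and $H\ll\log\log Q$ if $A=0$. Hence \eqref{range2} implies that
\[
W\leq\log Q-\log\log Q-\Theta'+O(1)\qquad\text{and}\qquad s_0H\ll e^{-\Theta'}L.
\]
So if $\Theta'$ is large then \eqref{range1} holds, and the error in Lemma \ref{Transfer} is $O(e^{-L/2})$ for $s\leq e^2s_0$. Since $L\geq e^W$ is large and $\ex(e^{sH_{\Y}})\geq1$, this proves \eqref{match}. Finally
\[
0<V=h(W)\leq h(\log(Q/\beta))=H+o(1)<eH,
\]
so that $\Phi_Q(\X,V)=\pr(S>V)$. The result follows from Theorem \ref{Key}.
\end{proof}

\section{Removing the square root: Proof of Theorem \ref{Sharp}}

It suffices to replace $\sqrt{\E}$ by $\E$ in Theorem \ref{Key}. The upper bound \eqref{upper} is already of this strength. For the lower bound we apply Lemma \ref{PZ} to much closer exponents, at spacing $d:=e^{W/4}$. Note that $da\E\geq1$.

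\begin{lem}\label{Second}
Under the hypotheses of Theorem \ref{Key}, for $s_0/e\leq s\leq es_0$ we have
\[
F(s+d)-2F(s)+F(s-d)\ll da\E.
\]
\end{lem}

\begin{proof}
By \eqref{match} and the convexity of $K_Q$, it is enough to show that $K_Q'(s+d)-K_Q'(s-d)\ll a\E$. Put $\Lambda_n(t)=tg_n(t)$, so that $K_Q'(s)=\sum_{q_n\leq Q}\Lambda_n'(s/q_n)/q_n$. Then $\Lambda_n'(t)$ and $\Lambda_n''(t)$ are the mean and variance of $\Y(n)$ under the probability measure with density proportional to $e^{t\Y(n)}$. As $g_n$ is non-decreasing, it follows that
\[
g_n(t)\leq\Lambda_n'(t)\leq1\qquad\text{and}\qquad0\leq\Lambda_n''(t)\leq1.
\]
We use the first of these, with \eqref{gbounds}, when $q_n\leq e^{W/2}$, and the second otherwise. By \eqref{crude} this gives
\[
K_Q'(s+d)-K_Q'(s-d)\ll\frac{H(e^{W/2})}{W^2}+\sum_{q_n>e^{W/2}}\frac d{q_n^2}\ll a\E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
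By \eqref{F}, the convex function $F/(as_0)$ takes the values $-2/e$, $-1$ and $0$ at $s_0/e$, $s_0$ and $es_0$, up to errors $O(\E)$. Hence $F(s)-F(s-d)$ is negative at $s=s_0/e$, and is at least $da/2>1$ at $s=es_0$. By continuity it equals $1$ at some $s$ in between, and for this $s$ Lemma \ref{Second} gives $F(s+d)-F(s)\ll da\E$. Lemma \ref{PZ}, with $r=s-d$ and $t=s+d$, now yields
\[
\log\pr(S>V)\geq F(s)-\frac{s\big(F(s+d)-F(s)\big)+s+d}{d}\geq F(s)-O(as_0\E).
\]
Since $e^\tau(\tau-1)\geq-1$ for all $\tau$, \eqref{F} shows that $F(s)\geq-as_0(1+O(\E))$, which completes the proof.
\end{proof}

\end{document}
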